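# Strong stability for gas chromatography without interaction estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourdarias, Gisclon and Junca proved that the concentrations in the pressure swing adsorption system are strongly stable under weak convergence of the inlet velocity. Their proof rests on a quadratic wave interaction estimate, summed over all interactions. We replace both steps by a formula that writes the logarithm of the velocity as a sum over the waves emitted by the data. All the required BV bounds can be read off term by term. A separate final section removes the convexity assumption on the isotherms.

## 1. Introduction

### The theorem

Let the isotherms $q_1,q_2\in C^2([0,1])$ satisfy $q_1'\ge 0\ge q_2'$. Put
$$h=q_1+q_2,\qquad k=1+h,\qquad f=q_1-ch,\qquad H=f'+k,\qquad I=c+q_1=f+ck .$$
On $\Omega=(0,T)\times(0,X)$ we consider
$$\partial_t I(c)+\partial_x(uc)=0,\qquad \partial_t h(c)+\partial_x u=0,$$
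$$c(0,x)=c_0(x),\qquad c(t,0)=c_b(t),\qquad u(t,0)=u_b(t).$$
The data $c_0,c_b$ are BV functions with values in $[0,1]$, and $\ln u_b\in L^\infty(0,T)$. No smallness is assumed. Set
$$V=TV\,c_b+|c_b(0+)-c_0(0+)|+TV\,c_0 .$$

As in [1], a bounded pair $(c,u)$ with $0\le c\le1$ and $u\ge0$ is a *weak entropy solution* if
$$\iint_\Omega\big(u\psi(c)\,\partial_x\phi+Q(c)\,\partial_t\phi\big)+\int_0^T u_b\psi(c_b)\phi(t,0)\,dt+\int_0^X Q(c_0)\phi(0,x)\,dx\ge0 \tag{1}$$
for all smooth convex $\psi$, with $Q'=H\psi'+h'\psi$, and all nonnegative $\phi\in C_c^\infty([0,T)\times[0,X))$.

Except in Section 4.2 we assume that $f$ is convex. This is the assumption under which [1] defines its front tracking algorithm, recalled in Section 2. A *front tracking solution* is a weak entropy solution obtained as a limit of that algorithm. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 8.1]). *Let $(\ln u_b^\varepsilon)$ be bounded in $L^\infty(0,T)$, and let $u_b^\varepsilon\rightharpoonup\bar u_b$ weak-$\ast$. Let $(c^\varepsilon,u^\varepsilon)$ be front tracking solutions with data $(c_0,c_b,u_b^\varepsilon)$. Then there is a weak entropy solution $(c,u)$ with data $(c_0,c_b,\bar u_b)$ such that, along a subsequence and with $v=u/\bar u_b$,*
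$$c^\varepsilon\to c\ \text{ in }L^1(\Omega),\qquad u^\varepsilon\rightharpoonup u\ \text{ weak-}\ast\text{ in }L^\infty(\Omega),\qquad u^\varepsilon-u_b^\varepsilon v\to0\ \text{ in }L^1(\Omega).$$

The difficulty lies in the following structure theorem, and specifically in its last inequality. We prove it too.

**Theorem 2** ([1, Theorem 7.2]). *There are constants $\gamma,L$, depending only on the isotherms, such that every front tracking solution has the form $u=u_b(t)\,v(t,x)$, where for all $t$ and $x$*
$$TV_x\,c(t,\cdot)\le V,\qquad TV_t\,c(\cdot,x)\le V,\qquad |\ln v|\le\gamma V,$$
$$TV_x\ln v(t,\cdot)\le\gamma V,\qquad TV_t\ln v(\cdot,x)\le 2\gamma V+LV^2 .$$

### Previous work

Existence for general isotherms, with BV bounds on $u$ in $x$, was proved in [2] by a Godunov scheme. The simplest proof of Theorems 1 and 2 that I know is the original one. It treats $x$ as the evolution variable and controls the growth of $TV_t\ln u$ in four steps:

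1. A Taylor estimate on the composite shock–rarefaction curve, which uses its third derivatives ([1, Lemma 6.2]).
2. The change of $TV_t\ln u$ at each type of interaction ([1, Lemmas 6.1 and 6.3]).
3. The variation created at the boundary, followed by an induction over the interactions showing that each pair of waves is counted only once ([1, Lemmas 7.1 and 7.2]).
4. A transfer of the whole argument from $\ln u$ to $\ln v$.

Later work treats rougher data or more general systems. Bourdarias, Gisclon, Junca and Peng [3] obtain existence in $BV^s$, $s\ge1/3$, and a Lagrangian formulation. Haspot and Junca [4] obtain an analogue of the decomposition $u=u_bv$ for small solutions of $2\times2$ systems with one genuinely nonlinear and one linearly degenerate field. They use Lax's cubic estimate and a case study of interactions. Bourdarias, Choudhury, Guelmame and Junca [5] use a cubic estimate to construct bounded solutions of related triangular systems, with nonconvex flux allowed.

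### What is new

Formula (6) below replaces all four steps. We follow each wave emitted by the data. The front that carries it can only absorb its neighbours, so the concentrations on its two sides run through the list of data values in opposite directions and never turn back. Their variation in time is therefore at most $V$.

We never compare the variation of $u$ before and after an interaction, and we never estimate a contact discontinuity. The only analytic input is that one explicit function of two variables is Lipschitz. The only quoted result is the compactness of $BV(\Omega)\subset L^1(\Omega)$.

Following individual waves is an idea of Liu [6]; see also [7]. The short deduction of Theorem 1 from Theorem 2 is that of [1]. Both proofs are complete at the end of Section 3. Section 4 contains complements that they do not use.

## 2. The front tracking approximations

Let $\sigma(a,b)=\int_0^1f'(a+\rho(b-a))\,d\rho$ be the slope of the chord of $f$ between $a$ and $b$. Then
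$$\sigma(a,b)+k(z)\ge1\qquad\text{for all $z$ between $a$ and $b$.}\tag{2}$$
Indeed, the definition of $f$ gives, for $z\neq a$,
$$\sigma(a,z)+h(z)=(1-a)\frac{q_1(z)-q_1(a)}{z-a}-a\,\frac{q_2(z)-q_2(a)}{z-a}\ge0 .$$
The inequality extends to $z=a$ by continuity, and $\sigma(a,b)$ is a convex combination of $\sigma(a,z)$ and $\sigma(b,z)$. In particular $H\ge1$.

**Waves.** Consider a jump of speed $s=dx/dt$, with state $(a,u^-)$ on the side of smaller $x$ and $(b,u^+)$ on the other side. Since $I=f+ck$, the Rankine–Hugoniot conditions read $[u-sk]=0$ and $[(u-sk)c]=s[f]$. For $a\ne b$ they say that
$$u^-=s\,\big(\sigma(a,b)+k(a)\big),\qquad u^+=s\,\big(\sigma(a,b)+k(b)\big).\tag{3}$$
Their infinitesimal form, $u=sH(c)$ and $d\ln u=(h'/H)\,dc$, describes rarefactions. Shocks have $a<b$ and rarefactions have $a>b$. Across either wave, therefore,
$$\ln u^+-\ln u^-=(b-a)\,\theta(a,b),\tag{4}$$
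where, with $z=a+\rho(b-a)$,
$$\theta(a,b)=\int_0^1\frac{h'(z)\,d\rho}{\sigma(a,b)+k(z)}\quad(a\le b),\qquad \theta(a,b)=\int_0^1\frac{h'(z)\,d\rho}{f'(z)+k(z)}\quad(a\ge b).$$

By (2) the denominators are at least $1$. So each expression is Lipschitz on its closed triangle, and the two agree when $a=b$. Hence, with $\gamma=\max|h'|$ and some constant $L$,
$$|\theta|\le\gamma,\qquad|\theta(a,b)-\theta(a',b')|\le L\big(|a-a'|+|b-b'|\big)\quad\text{on }[0,1]^2.\tag{5}$$

**The algorithm** ([1, Section 4]). The data are replaced by step functions $c_0^\delta,c_b^\delta,u_b^\delta$ that converge in $L^1$ as $\delta\to0$. This is done without increasing $V$ or $\|\ln u_b\|_\infty$, for instance by cell averages. A piecewise constant pair $(c^\delta,u^\delta)$ with these data is then built by the following rules.

* **(R1)** The concentration jumps only across finitely many *fronts*. These are polygonal lines of positive speed, across which (4) holds. All other jumps of $u^\delta$ lie on finitely many lines $t=\text{const}$; they are the contact discontinuities.
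* **(R2)** Fronts are created only at the jumps of the concentration data, including the corner $(0,0)$. Each jump emits either one shock or a monotone fan of rarefaction fronts of size $O(\delta)$.
* **(R3)** Fronts that meet merge into a single front, which joins the two outer concentrations.

Rule (R3) reflects the convexity of $f$: a Riemann problem contains only one shock or rarefaction, and rarefaction fronts are not split again. The precise speeds of the fronts play no role in Section 3.

## 3. Proofs of Theorems 1 and 2

### The formula

Fix an approximation, drop the index $\delta$, and put $v=u/u_b$. If a merger produces a front of zero strength, continue it as a fictitious line of speed $1$ until it meets another front, real or fictitious, and merges with it. This changes neither $c$ nor $u$, and (4) holds trivially across such a line.

Number the fronts emitted by the data $j=1,\dots,N$, in the order in which they are met along the boundary from $(T,0)$ to $(0,0)$ to $(0,X)$. Within a fan, go from the slowest to the fastest. Let $a_0,\dots,a_N$ be the concentrations that they separate, and put $\alpha_j=a_j-a_{j-1}$. By (R2),
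$$\sum_j|\alpha_j|\le V.$$

Let $x_j(t)$ be the position of front $j$, followed through all its mergers. Set $x_j=0$ before it is emitted and $x_j=X$ after it reaches $X$. The functions $x_1\le\dots\le x_N$ are nondecreasing, and $c=a_j$ between $x_j$ and $x_{j+1}$, with the convention $x_0=0$, $x_{N+1}=X$.

When $(t,x_j(t))\in\Omega$, the fronts that have merged with front $j$ form a block of consecutive indices,
$$\{i:\ x_i(t)=x_j(t)\}=\{l_j(t)+1,\dots,r_j(t)\}.$$
Define
$$\theta_j(t)=\theta\big(a_{l_j(t)},a_{r_j(t)}\big).$$
By (4), the jump of $\ln u$ across a block $\{l+1,\dots,r\}$ is
$$(a_r-a_l)\,\theta(a_l,a_r)=\sum_{l<j\le r}\alpha_j\theta_j(t).$$

For all but finitely many $t$, the segment $\{t\}\times(0,x)$ meets no contact discontinuity, and $v(t,0+)=1$. Adding the jumps along this segment, we get, almost everywhere in $\Omega$,
$$\boxed{\ c(t,x)=a_0+\sum_j\alpha_j\,\mathbf 1_{\{x_j(t)<x\}},\qquad \ln v(t,x)=\sum_j\alpha_j\,\theta_j(t)\,\mathbf 1_{\{0<x_j(t)<x\}}.\ }\tag{6}$$
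We use the right-hand sides as everywhere defined representatives.

### Proof of Theorem 2

The indicators in the first sum are monotone in $t$ and in $x$. Those in the second sum are monotone in $x$, and $|\theta_j|\le\gamma$. This gives the first four bounds for the approximation.

For the fifth, note that blocks can only grow, by (R3). So $l_j(t)<j$ is nonincreasing and $r_j(t)\ge j$ is nondecreasing. By (5),
$$TV\,\theta_j\le L\Big(\sum_{i<j}|\alpha_i|+\sum_{i>j}|\alpha_i|\Big)\le LV .$$
The set $\{t:0<x_j(t)<x\}$ is an interval, so cutting $\theta_j$ off outside it adds at most $2\gamma$ to the variation. Hence
$$TV_t\ln v(\cdot,x)\le\sum_j|\alpha_j|\,(2\gamma+LV)\le2\gamma V+LV^2 .$$

Now let $(c,u)$ be a limit of approximations $(c^\delta,u^\delta)$; convergence in distributions is enough. The pairs $(c^\delta,\ln v^\delta)$ are bounded in $L^\infty\cap BV(\Omega)$. So a subsequence converges in $L^1$ and almost everywhere to a pair $(c,\ln v)$, and $u=\lim u_b^\delta v^\delta=u_bv$.

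Total variation is lower semicontinuous under pointwise convergence, so the five bounds pass to the limit. To have them on every line, and not just almost every line, take as representative a pointwise cluster point of the subsequence. ∎

### Proof of Theorem 1

Write $u^\varepsilon=u_b^\varepsilon v^\varepsilon$. The bounds of Theorem 2 do not involve $u_b^\varepsilon$. So, along a subsequence, $c^\varepsilon\to c$ and $v^\varepsilon\to v$ boundedly and in $L^1(\Omega)$. Put $u=\bar u_bv$. Then
$$u^\varepsilon-u_b^\varepsilon v=u_b^\varepsilon(v^\varepsilon-v)\to0\quad\text{in }L^1(\Omega).$$
For every continuous $\psi$, the factor $v^\varepsilon\psi(c^\varepsilon)$ converges boundedly and in $L^1$. Therefore
$$u^\varepsilon\psi(c^\varepsilon)=u_b^\varepsilon\cdot v^\varepsilon\psi(c^\varepsilon)\rightharpoonup u\,\psi(c)\quad\text{weak-}\ast .$$
The choice $\psi=1$ gives $u^\varepsilon\rightharpoonup u$. Finally, $Q(c^\varepsilon)\to Q(c)$ in $L^1$, and the inlet term of (1) is linear in $u_b^\varepsilon$. Every term of (1) thus passes to the limit, and $(c,u)$ is a weak entropy solution with data $(c_0,c_b,\bar u_b)$. ∎

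## 4. Complements

### 4.1 Front tracking solutions exist

The theorems take front tracking solutions as given. For completeness we check that they exist.

By Section 3 the approximations are uniformly bounded and have a subsequence that converges in $L^1$. For an approximation with its own data, the left side of (1) equals
$$-\int_0^T\sum_{\text{fronts}}\big([u\psi]-s[Q]\big)\,\phi\,dt .$$
Contact discontinuities contribute nothing, because $Q(c)$ does not jump across them.

We have $(Q-k\psi)'=f'\psi'$. So, for a front satisfying (3),
$$[u\psi]-s[Q]=s\int_a^b\big(\sigma(a,b)-f'\big)\psi'\,dz=s\int_a^b(f-\ell)\,\psi''\,dz,\tag{7}$$
where $\ell$ is the chord of $f$ between $a$ and $b$. This is nonpositive for a shock.

Along a rarefaction curve, $d(u\psi)=(u/H)\,dQ$. The algorithm gives a rarefaction front a speed within $O(\delta)$ of $u/H$, so such a front contributes $O(\delta|b-a|)$. The same bound covers the small changes of speed made to avoid triple collisions. The total strength $\sum|b-a|$ is at most $V$ at each time. Hence (1) holds up to $O(\delta)$, and exactly in the limit.

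### 4.2 Arbitrary isotherms

It was conjectured in [1] that the structure and stability results persist when $f$ is not convex. Fronts can then split, so (R3) fails and a different argument is needed. We use a variant of Dafermos' polygonal scheme [8] and an area functional in the spirit of [9]. I have not found the following result in the literature. Here $C$ denotes constants depending only on the isotherms.

**Theorem 3.** *Make no convexity assumption on $f$. For all data, the scheme below has subsequential $L^1$ limits. Each limit is a weak entropy solution and satisfies the bounds of Theorem 2, with the last one replaced by $TV_t\ln v(\cdot,x)\le CV$. Theorem 1 holds for these solutions.*

**Proof.** *Step 1: a three-point inequality.* For a function $F$ of two states, write $\partial F=F(a,b)+F(b,e)-F(a,e)$. Put
$$S(a,b)=\int_a^b\frac{h'(z)\,dz}{\sigma(a,b)+k(z)},\qquad A(a,b)=(b-a)\big(f(a)+f(b)\big),$$
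$$\Delta=\partial A=(b-a)(e-b)\big(\sigma(a,b)-\sigma(b,e)\big).$$
By (2), $|S(a,b)|\le\gamma|b-a|$. We claim that
$$|\partial S|\le C|\Delta|.\tag{8}$$

Since $S$ and $A$ are antisymmetric, both sides of (8) are symmetric in $a,b,e$ and vanish if two states coincide. So assume $a<b<e$. Let $\sigma_1,\sigma_2,\sigma_3$ be the chord slopes over $[a,b]$, $[b,e]$, $[a,e]$. Then
$$(e-b)(\sigma_3-\sigma_2)=-(b-a)(\sigma_3-\sigma_1)=\frac{\Delta}{e-a}.$$
It follows that
$$\partial S=\Delta\,\frac{m_2-m_1}{e-a},$$
where $m_i$ is the mean of $h'/\big((\sigma_i+k)(\sigma_3+k)\big)$, taken over $[a,b]$ for $i=1$ and over $[b,e]$ for $i=2$. By (2), both means lie within $C(e-a)$ of $h'(b)/H(b)^2$. This proves (8).

*Step 2: the scheme.* Extend $c_0$ by the constant $c_0(X-)$ for $x>X$. Approximate the data as in Section 2, with concentrations in the grid $\{0,\frac1n,\dots,1\}$. We evolve in $t$ an ordered list of fronts $(a|b)$ with $a\ne b$; several fronts may occupy the same position. Each jump of the concentration data inserts one front.

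At each time the velocity is computed from the inlet by $[\ln u]=S(a,b)$, and each front moves with the positive speed given by (3). Of two neighbours $(a|b)$, $(b|e)$, the left one is therefore faster exactly when $\sigma(a,b)<\sigma(b,e)$. At each insertion or collision, perform the following moves in any order, for as long as possible.

* **Merge** coincident neighbours $(a|b),(b|e)$ into $(a|e)$ if $\sigma(a,b)<\sigma(b,e)$. This inequality forces $a\ne e$.
* **Split** $(a|e)$ into $(a|b),(b|e)$ if $b$ is a grid point strictly between $a$ and $e$ and $\sigma(a,b)>\sigma(b,e)$.

When no move is possible, coincident fronts have nondecreasing speeds, and the evolution continues. Every collision triggers a merger.

*Step 3: a decreasing weight.* Let $M=2\|f\|_\infty+2\|f'\|_\infty$, and give each front the weight
$$d(a,b)=M|b-a|-A(a,b)\in\big[0,\,2M|b-a|\big].$$
Each move has $\Delta\ne0$ and lowers the total weight by at least $|\Delta|$. Indeed, if $b$ lies between $a$ and $e$, then $\partial d=-\Delta$, with $\Delta<0$ for a merger and $\Delta>0$ for a split. Otherwise the move is a merger. With $\mu=\min(|b-a|,|e-b|)$ we then have $|\Delta|\le M\mu$, so $\partial d=2M\mu-\Delta\ge|\Delta|$.

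The data insert a total weight of at most $2MV$. Hence
$$\sum_{\text{moves}}|\Delta|\le2MV.\tag{9}$$
For fixed $n$, $|\Delta|$ takes finitely many values. So there are finitely many moves, and the scheme is defined up to time $T$.

*Step 4: bounds.* No move increases the total strength $\sum|b-a|$. Hence the fronts present at a given time have total strength at most $V$. Since all fronts move to the right, the same is true of all the fronts that cross a given position $x$. This gives the first four bounds of Theorem 2.

Next, $\ln v(t,x)$ is the sum of $S$ over the fronts in $[0,x)$. It changes only when a front enters or leaves this interval, or when a move occurs in it. By (8) and (9),
$$TV_t\ln v(\cdot,x)\le2\gamma V+2CMV .$$

*Step 5: the limit.* A front $(a|b)$ that cannot be split satisfies $\sigma(a,z)\le\sigma(a,b)$ at every grid point $z$ strictly between $a$ and $b$. Equivalently, $\operatorname{sign}(b-a)\,(f-\ell)(z)\le0$. Thus $\operatorname{sign}(b-a)(f-\ell)\le C/n$ on the whole interval.

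By (2) and (3), the speeds are at most $\sup u\le e^{\gamma V}\sup u_b$. So (7) shows that (1) holds up to $O(1/n)$. Compactness gives limits as in Section 3, and they satisfy (1) and the bounds. The proof of Theorem 1 used only (1) and bounds independent of $u_b^\varepsilon$, so it applies unchanged. ∎
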